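\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\bz}{\mathbf z}
\newcommand{\bk}{\mathbf k}
\newcommand{\Mass}{\mathrm{Mass}}
\newcommand{\js}[2]{\Bigl(\frac{#1}{#2}\Bigr)}
\newcommand{\sumf}{\sideset{}{^\flat}\sum}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sgn}{sgn}

\title{Lower order terms in Malle's conjecture for Galois octic fields over $\Q$}
\author{Claude}
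\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shankar and Varma proved that the number of Galois octic fields with group $D_4$ and discriminant at most $X$ is asymptotic to a constant times $X^{1/4}\log^2X$. We find the next three terms of this count. They are negative, and have orders $X^{3/16}\log X$, $X^{1/6}\log X$ and $X^{3/20}\log X$. The remainder is $O(X^{3/16-\delta})$ for every $X$, is $O(X^{9/56+\epsilon})$ in mean square, and is $O(X^{1/7+\epsilon})$ on average. The main step is to continue the discriminant zeta function of the family to $\Re s>1/7$, which we do by expressing it through six Jacobi symbols arranged in a cycle.
\end{abstract}

\section{Introduction}

This article determines three lower order terms in the count of \emph{octic $D_4$-fields}, the Galois extensions of $\Q$ whose group is dihedral of order $8$. Write $N_8(D_4,X)$ for the number of these fields $F$, up to isomorphism, with $|\Delta(F)|\le X$. Shankar--Varma \cite{SV} proved the strong form of Malle's conjecture \cite{Ma} for this family, namely $N_8(D_4,X)\sim cX^{1/4}\log^2X$. Alberts--Bucur \cite{AB} then obtained
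\begin{equation}\label{eq:AB}
N_8(D_4,X)=X^{1/4}P_1(\log X)+O_\epsilon(X^{61/274+\epsilon})
\end{equation}
for a quadratic polynomial $P_1$. Our main result is the following.

\begin{theorem}\label{main}
There are a quadratic polynomial $P_1$, linear polynomials $P_2,P_3,P_4$ with negative leading coefficients, and a constant $\delta>0$, such that the remainder in
\[
N_8(D_4,X)=X^{1/4}P_1(\log X)+X^{3/16}P_2(\log X)+X^{1/6}P_3(\log X)+X^{3/20}P_4(\log X)+\cE(X)
\]
satisfies, for $X\ge2$,
\[
\text{\rm(a)}\ \ \cE(X)\ll X^{\frac3{16}-\delta},\qquad
\text{\rm(b)}\ \ \Bigl(\frac1X\int_X^{2X}\cE(x)^2dx\Bigr)^{\frac12}\ll_\epsilon X^{\frac9{56}+\epsilon},\qquad
\text{\rm(c)}\ \ \frac1X\int_0^X\cE(x)\,dx\ll_\epsilon X^{\frac17+\epsilon}.
\]
\end{theorem}

The exponents are ordered as $\frac{61}{274}>\frac3{16}>\frac16>\frac9{56}>\frac3{20}>\frac17$. Thus (a) gives the exact order of the error in \eqref{eq:AB}. By (b), the third term dominates the remainder for all $X$ outside a set of density zero, and (c) detects the fourth term. The four terms are the contributions of the poles in our next result.

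\begin{theorem}\label{zeta}
The series $\sum_F|\Delta(F)|^{-s}$ over octic $D_4$-fields continues meromorphically to $\Re s>\frac17$. It has a triple pole at $\frac14$, double poles at $\frac3{16}$, $\frac16$ and $\frac3{20}$, and no other pole in this half-plane.
\end{theorem}

In \cite{SV}, the totally real and the complex fields are counted separately. Denote these counts by $N_8^{(\mathrm r)}$ and $N_8^{(\mathrm c)}$, and put
\[
\Mass=\prod_p\Bigl(1-\frac1p\Bigr)^3\cdot\frac18\sum_{\rho:G_{\Q_p}\to D_4}|\Delta(\rho)|_p^{1/4},
\]
where $\Delta(\rho)$ is the discriminant of the octic algebra defined by $\rho$. For each signature we obtain a smaller error than that in \eqref{eq:AB}.

\begin{theorem}\label{signature}
For $*\in\{\mathrm r,\mathrm c\}$ we have $N_8^{(*)}(D_4,X)=X^{1/4}P^{(*)}(\log X)+O_\epsilon(X^{5/24+\epsilon})$, where $P^{(\mathrm r)}$ and $P^{(\mathrm c)}$ are quadratic with leading coefficients $\frac1{1024}\Mass$ and $\frac5{1024}\Mass$.
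\end{theorem}

These constants agree with the prediction of Loughran--Santens \cite{LS}. They differ from those printed in the May 2025 version of \cite{SV}, which are in the ratio $1:2$. The ratio $1:5$ reflects the five involutions of $D_4$.

One would like an expansion with square root remainder $O(X^{1/8+\epsilon})$, for every $X$ and each signature, and presumably with further terms. We do not prove this, and we do not claim that the bounds on $\cE$ are optimal. In \S1.2 we explain why the method stops at $\frac17$.

\subsection{Background on earlier methods}

Shankar--Varma fix a quadratic subfield, count its quadratic extensions with Hecke $L$-functions, and use the outer automorphism of $D_4$ to trade large subfields for small ones. Alberts--Bucur work in several complex variables. Each Klein subgroup of $D_4$ gives them a region of continuation, and Bochner's tube theorem fills in the convex hull, as in \cite{DGH}. In both works the errors from different quadratic fields are added in absolute value. We need cancellation between them, and so we expand the count in Jacobi symbols. Such expansions were used by Fouvry--Kl\"uners \cite{FK} for class groups and by Hansen--Zanoli \cite{HZ} for $D_4$-fields.

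Our basic object is the double Dirichlet series $\sum(\frac mn)m^{-s}n^{-w}$ studied by Goldfeld--Hoffstein \cite{GH}. It has polar lines $s=1$, $w=1$ and $s+w=\frac32$; see also \cite{Ce}. Blomer \cite{Bl} and Dahl \cite{Da} bounded this series and its twists using Heath-Brown's large sieve \cite{HB}. Our passage to squarefree variables is in the spirit of Diaconu--Whitehead \cite{DW}. Cycles of symbols define multiple Dirichlet series of affine type $\widetilde A$, which Whitehead \cite{Wh} continued over rational function fields.

\subsection{Method of proof}

The odd primes with noncentral inertia are of three types, and we attach two variables to each type. Up to local factors, the generating series is a zeta function times
\begin{equation}\label{eq:hex}
\sum_{n_1\cdots n_6\text{ odd squarefree}}\js{n_1}{n_2}\js{n_2}{n_3}\cdots\js{n_6}{n_1}\,n_1^{-z_1}\cdots n_6^{-z_6}.
\end{equation}
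Fixing two opposite variables leaves a product of two twisted double Dirichlet series. We prove a bound of Lindel\"of strength for these in mean square over the twists. This continues \eqref{eq:hex} to the region where two opposite variables have real part above $1$ and the other four have real part above $\frac12$. The three such regions are related by a symmetry of the Hilbert symbol, and their convex hull gives the continuation in Theorem \ref{zeta}. A positivity property of local gamma factors shows that none of the poles cancels.

When all $n_i$ have size $N$, the discriminant has size $N^{28}$ and the large sieve bounds the cyclic sum by $N^{4+\epsilon}$. This is the source of the exponent $\frac17$.

\medskip

The generating series is set up in \S2. The double Dirichlet series is estimated in \S3, and the continuation is proved in \S4. We compute the polar coefficients in \S5 and deduce the three theorems in \S6.

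\section{Preliminaries}

The symbol $\sum^\flat$ denotes a sum over squarefree positive integers, and $\chi_c$ is the primitive character of $\Q(\sqrt c)$. The small positive constants $\epsilon$ and $\eta$ may change from line to line. If $\chi_c$ has conductor $q$, then
\[
L(w,\chi_c)=q^{\frac12-w}\gamma_\infty(w,c)L(1-w,\chi_c),\qquad
\gamma_\infty(w,c)=\pi^{w-\frac12}\frac{\Gamma((1-w+\iota)/2)}{\Gamma((w+\iota)/2)},
\]
where $\iota=0$ for $c>0$ and $\iota=1$ for $c<0$.

\subsection{Analytic tools}

We use freely the convexity bound, the approximate functional equation, the mean value theorem for Dirichlet polynomials, and the fourth moment bound for a fixed Dirichlet $L$-function \cite{IK}. We also use Burgess's bound \cite{Bu}: the sum of a nonprincipal character modulo $q$ over $M$ consecutive integers is $O(M^{1/2}q^{3/16+\epsilon})$.

\begin{lemma}[{\cite[Theorem 1 and Corollary 4]{HB}}]\label{HB}
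Let $m\le M$ run over odd positive integers and $n\le N$ over positive integers.
\begin{itemize}
\item[\rm(a)] If $m$ and $n$ are restricted to be squarefree, the matrix $(\frac nm)$ has operator norm $\ll(MN)^\epsilon(M+N)^{1/2}$.
\item[\rm(b)] If $|a_m|,|b_n|\le1$, then $\sum_{m,n}a_mb_n(\frac nm)\ll(MN)^{1/2+\epsilon}(M+N)^{1/2}$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{second}
For a nonzero integer $\ell$, $Q\ge1$ and $\Re z=\frac12+\epsilon$, we have
\[
\sum_{q\le Q}|L(z,\chi_{\ell q})|^2\ll|\ell Qz|^\epsilon\bigl(Q+|\ell Qz|^{1/2}\bigr).
\]
\end{lemma}

\begin{proof}
Write $q=gq_0h^2$ with $gq_0$ squarefree, $g\mid2\ell$ and $(q_0,2\ell)=1$. Fix $g$, $h$ and $q_0\bmod8$. The approximate functional equation and Mellin inversion reduce the $L$-value to sums $\sum_na_n(\frac n{q_0})n^{-1/2}$ of length $|\ell Qz/h^2|^{1/2+\epsilon}$, with bounded $a_n$ independent of $q_0$. Extract the square part of $n$, apply Lemma \ref{HB}(a), and sum over $g$ and $h$.
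\end{proof}

\begin{lemma}[Bochner \cite{Bo}]\label{tube}
A holomorphic function $G$ on a connected tube domain extends to the convex hull. If the base of the tube is bounded and $G(\bz)\ll(1+|\bz|)^A$, the extension satisfies the same bound.
\end{lemma}

The second assertion follows from the first. Applying the first to $1/(G-c)$ shows that extension does not increase the supremum of a bounded function. Now apply this to $G(\bz)\exp\sum_j(z_j-z_j^*)^2$, for each $\bz^*$ in the hull.

\subsection{The counting function of octic $D_4$-fields}

Let $C=\Q^\times/\Q^{\times2}$ and $C_v=\Q_v^\times/\Q_v^{\times2}$. We represent $C$ by squarefree integers, and write $p\mid a$ when $a\in C_p$ has odd valuation. Let $k$ be $\Q$ or $\Q_v$. The two characters of $D_4$ whose kernels are Klein groups attach a pair $(a,b)$ of square classes to each $\rho:G_k\to D_4$. It is classical that a pair occurs exactly when the quaternion algebra $(a,b)$ splits. The $\rho$ giving that pair are then the twists of any one of them by the characters from $G_k$ to the centre $\{\pm1\}$.

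Define
\[
f_p(a,b)=\frac12\sum_{\rho:G_{\Q_p}\to D_4\text{ giving }(a,b)}|\Delta(\rho)|_p^{s/4},
\]
and let $f_\infty$ be the indicator function of $(a,b)_\infty=1$. By Kronecker--Weber, $\Hom(G_\Q,\pm1)=\bigoplus_p\Hom(\Z_p^\times,\pm1)$, and the $p$-part of the discriminant of a twist depends only on its $p$-component. With the Hasse principle for quaternion algebras, this gives
\begin{equation}\label{eq:hom}
\sum_{\rho:G_\Q\to D_4}|\Delta(\rho)|^{-s/4}=\sum_{a,b\in C}\prod_vf_v(a,b).
\end{equation}
An odd prime contributes $p^4$ or $p^6$ to $\Delta(\rho)$ when its inertia has order $2$ or $4$ respectively. Order $4$ occurs exactly when $p$ divides both $a$ and $b$. Put $x_i=p^{-z_i}$. Then for odd $p$, the function $f_p$ is the value of
\begin{equation}\label{eq:f}
f_p(a,b)=\begin{cases}
1+x_0&p\nmid a,\ p\nmid b,\\
x_4+(a,b)_p\,x_1&p\mid a,\ p\nmid b,\\
x_2+(a,b)_p\,x_5&p\nmid a,\ p\mid b,\\
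x_6+(a,b)_p\,x_3&p\mid a,\ p\mid b
\end{cases}
\end{equation}
at the point $(z_0;z_1,\dots,z_6)=\bz(s):=(s;\,s,s,\tfrac32s,s,s,\tfrac32s)$. The indices $1,\dots,6$ are read cyclically.

\begin{defn}
An \emph{admissible series} is a series $\Phi(\bz)=\sum_{a,b\in C}\prod_vf_v(a,b)$ of the following kind. For odd $p$, $f_p$ is given by \eqref{eq:f}. The values of $f_\infty$ are nonnegative constants, and those of $f_2$ are polynomials in $2^{-z_0/4}$ with nonnegative coefficients. For $v=2,\infty$, the function $f_v$ vanishes where $(a,b)_v=-1$. The series is \emph{full} if $f_2$ and $f_\infty$ vanish nowhere else.
\end{defn}

An admissible series converges absolutely when all $\Re z_i>1$.

\begin{lemma}\label{rotate}
A cyclic permutation of $z_1,\dots,z_6$ takes admissible series to admissible series, and preserves fullness.
\end{lemma}

\begin{proof}
The substitution $(a,b)\mapsto(b,-ab)$ preserves all Hilbert symbols and permutes the last three cases of \eqref{eq:f}, shifting the indices by $2$. On the support of $f_2f_\infty$ we have $\prod_{p>2}(a,b)_p=1$. Multiplying by this product shifts the indices by $3$.
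\end{proof}

Let $\xi(s)=\sum_F|\Delta(F)|^{-s/4}$. Each field arises from $\#\mathrm{Aut}(D_4)=8$ surjections. By \eqref{eq:hom}, there is a full admissible series $\Phi$ with
\begin{equation}\label{eq:xi}
8\xi(s)=\Phi(\bz(s))-\Phi_{\rm ab}(s),
\end{equation}
where $\Phi_{\rm ab}$ counts the nonsurjective $\rho$. These land in the three subgroups of order $4$, which meet pairwise in the centre. By Kronecker--Weber, the maps to a Klein group, to the cyclic group and to the centre are counted by Euler products. Their factors at odd $p$ are $1+3p^{-s}$, $1+p^{-s}+(1+\chi_{-1}(p))p^{-3s/2}$ and $1+p^{-s}$. Hence
\begin{equation}\label{eq:ab}
\Phi_{\rm ab}(s)=\zeta(s)\bigl(\zeta(s)^2g_1(s)+\zeta(\tfrac32s)L(\tfrac32s,\chi_{-1})g_2(s)+g_3(s)\bigr),
\end{equation}
with each $g_i$ holomorphic and bounded in every half-plane $\Re s>\frac12+\eta$.

\begin{lemma}\label{poisson}
Put $\hat f_v(c,c')=\frac12\sum_{b\in C_v}f_v(cc',b)(b,c)_v$. Then $\Phi=\sum_{c,c'\in C}\prod_v\hat f_v(c,c')$. For odd $p$,
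\[
\hat f_p(c,c')=\begin{cases}
1+x_0+(\frac cp)x_2+(\frac{c'}p)x_5&p\nmid c,\ p\nmid c',\\
x_1+(\frac{c'}p)x_3&p\mid c,\ p\nmid c',\\
x_4+(\frac cp)x_6&p\nmid c,\ p\mid c',\\
0&p\mid c,\ p\mid c'.
\end{cases}
\]
\end{lemma}

\begin{proof}
Fix $a$, and let $S$ be a finite set of places containing $2$, $\infty$ and the primes dividing $a$. The $S$-units modulo squares form a subgroup of order $2^{|S|}$ in $C_S:=\prod_{v\in S}C_v$, which has order $4^{|S|}$. By Hilbert reciprocity, this subgroup is its own annihilator. Poisson summation gives $\sum_b\prod_{v\in S}f_v(a,b)=\sum_c\prod_{v\in S}\hat f_v(c,ac)$, with both sums over this subgroup. Let $S$ increase and sum over $a$. The local formula follows from \eqref{eq:f} and $(cc',b)_p(b,c)_p=(b,c')_p$.
\end{proof}

\section{Mean values of a twisted double Dirichlet series}

Let $d,e,r$ be positive integers with $dr$ and $er$ odd and squarefree, and let $\chi,\chi'$ be characters modulo $8$. Define
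\[
Z(s,w)=\sum_{(mn,2der)=1}\chi(m)\chi'(n)\js m{dn}\js en m^{-s}n^{-w},\qquad \cP(s,w)=(s-1)(w-1)(s+w-\tfrac32).
\]
For fixed $\lambda>1$ and a quantity $G$ depending on these data, write
\[
\|G\|_\lambda^2=\sum_{d,e,r}(der)^{-\lambda}\sum_{\chi,\chi'}|G|^2.
\]
The letters $M,N$ now run over $1,2,4,\dots$. Fix a smooth $\phi$ supported in $[\frac12,2]$ with $\sum_M\phi(y/M)=1$ for $y\ge1$, and let $\widetilde\phi$ be its Mellin transform. Define the finite sum $Z_{M,N}(s,w)$ by replacing $m^{-s}n^{-w}$ in $Z$ with
\begin{equation}\label{eq:weight}
\cP(-m\partial_m,-n\partial_n)\bigl[m^{-s}n^{-w}\phi(m/M)\phi(n/N)\bigr].
\end{equation}
Then $\cP Z=\sum_{M,N}Z_{M,N}$ for $\Re s,\Re w>1$. The weight \eqref{eq:weight} is a sum of boundedly many terms $c(s,w)m^{-s}n^{-w}\phi_1(m/M)\phi_2(n/N)$. Here $c$ is a polynomial of degree at most $3$, and the $\phi_i$ are fixed smooth functions supported in $[\frac12,2]$.

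\subsection{The mean square over twists}

\begin{proposition}\label{dyadic}
Let $\Re s$ and $\Re w$ lie in a fixed compact subset of $[\frac12,\infty)$, and put $T=|s|+|w|$. Then
\[
\|Z_{M,N}(s,w)\|_\lambda^2\ll(MNT)^\epsilon\,T^6M^{1-2\Re s}N^{1-2\Re w}B(M,N),
\]
where $B$ is symmetric and $B(M,N)=\min\{M,\ N+NT/M,\ T\}$ for $M\ge N$.
\end{proposition}

\begin{proof}
By quadratic reciprocity, exchanging $(m,s,d,M)$ with $(n,w,e,N)$ turns $Z_{M,N}$ into a bounded combination of sums of the same kind. So assume $M\ge N$. The bound with $M$ holds for each triple $(d,e,r)$ by Lemma \ref{HB}(b). For the other two, it suffices to fix $r$ and bound $(DE)^{-1}\sum_{d\le D,e\le E}|Z_{M,N}|^2$ with a loss of $Q^\epsilon$, where $Q=2DErMNT$. As in Soundararajan's treatment of moments \cite{So}, we dualize one variable and recognize an $L$-function in the other.

\smallskip\noindent\emph{Step 1: the dual sum.}
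Put $h_u(y)=\cP(u,-y\partial_y)[y^{-w}\phi(y/N)]$. Mellin inversion gives
\[
Z_{M,N}=\frac1{2\pi i}\int_{(2)}\widetilde\phi(u-s)M^{u-s}\sum_{(n,2der)=1}\chi'(n)\js en h_u(n)\sum_{(m,2der)=1}\chi(m)\js m{dn}m^{-u}\,du.
\]
Write $n=n_0j^2$ with $n_0$ squarefree, and let $\chi^*$ be the primitive character inducing $\chi$. The character $\omega=\chi^*(\frac\cdot{dn_0})$ is primitive, and the sum over $m$ equals
\[
L(u,\omega)\sum_{a\mid2erj}\mu(a)\omega(a)a^{-u}.
\]
Since $h_1=0$, we may move to $\Re u=-1$. Apply the functional equation and expand $L(1-u,\omega)=\sum_l\sum_k^\flat\omega(kl^2)(kl^2)^{u-1}$. Split $k$ into dyadic ranges $K\le k<2K$.

On $\Re u=-A$, the integral of a single term is $\ll_AQ^{O(1)}(kl^2)^{-1}\bigl(aDNT/(Mkl^2)\bigr)^A$. So, with error an arbitrarily large negative power of $Q$, we may keep only the ranges with
\begin{equation}\label{eq:K}
Kl^2\le Q^\epsilon aDNT/M.
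\end{equation}
For these, move to $\Re u=\frac12$. No pole is crossed, and $|\gamma_\infty|=1$ on this line. Fix the class $\nu$ of $n_0$ modulo $8$, so that the gamma factor is independent of $n_0$. Detect $(n_0,d)=1$ by M\"obius inversion. The retained terms are then bounded by a constant times
\begin{equation}\label{eq:dual}
M^{\frac12-\Re s}\int_{(\frac12)}|\widetilde\phi(u-s)|\sum_{\nu,j,l,K}\frac1l\sumf_{a\mid2erj}\frac1{\sqrt a}\sum_{b\mid d}\Bigl|\sumf_{K\le k<2K}\chi^*(k)k^{u-1}\js kd U(k)\Bigr|\,|du|,
\end{equation}
subject to \eqref{eq:K} and $(j,e)=1$, where
\[
U(k)=\sumf_{\substack{n\equiv\nu\ (8),\ b\mid n\\(n,rl)=1}}\js{ake}n n^{\frac12-u}h_u(nj^2).
\]
For fixed $b$, this sum does not depend on $d$. Factor $a=a_1a_2$ with $a_1\mid e$ and $a_2\mid2rj$. From now on we suppress fixed powers of $1+|u-s|$, which $\widetilde\phi$ absorbs.

\smallskip\noindent\emph{Step 2: two bounds for $U$.}
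Put $V=T^3N^{1/2-\Re w}/(j\sqrt b)$. We claim that, for fixed $a_1$ and $a_2$,
\begin{equation}\label{eq:U}
\sum_{e\le E,\ a_1\mid e}\ \sumf_{K\le k<2K}|U(k)|^2\ll Q^\epsilon V^2\frac{KE}{a_1}\Bigl(1+\min\Bigl\{\frac NK,\Bigl(\frac{aT}K\Bigr)^{1/2}\Bigr\}\Bigr).
\end{equation}
The sum $U(k)$ has $O(N/(bj^2))$ terms, each $O(T^3N^{-\Re w})$. Lemma \ref{HB}(a), applied for each $e$, gives the first bound.

For the second, write $h_u(y)=\frac1{2\pi i}\int_{(2)}\cP(u,v)\widetilde\phi(v-w)N^{v-w}y^{-v}dv$ and put $z=u+v-\frac12$. The sum over $n$ becomes a combination of the four functions $b^{-z}L(z,\chi_{\tau ake})$, $\tau\in\{\pm1,\pm2\}$. The coefficients are $1/\zeta(2z)$ times finite Euler products, so they are holomorphic and $O(Q^\epsilon)$ for $\Re z\ge\frac12+\epsilon$. The possible pole at $z=1$ is cancelled by $\cP(u,v)$. Moving to $\Re v=\frac12+\epsilon$ gives
\[
U(k)\ll Q^\epsilon V\sum_\tau\int_{(\frac12+\epsilon)}\frac{|L(z,\chi_{\tau ake})|}{(1+|v-w|)^{10}}\,|dv|.
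\]
Now $ake=a_1^2a_2q$, where $q=ke/a_1\le2KE/a_1$ takes each value $O(Q^\epsilon)$ times. By Lemma \ref{second} with $\ell=\tau a_2$, the left side of \eqref{eq:U} is $\ll Q^\epsilon V^2\bigl(KE/a_1+(KEa_2T/a_1)^{1/2}\bigr)$. This implies the second bound.

\smallskip\noindent\emph{Step 3: the sum over $d$.}
In \eqref{eq:dual}, apply Minkowski's inequality to $u,\nu,j,l,K,a_2$. Apply Cauchy--Schwarz to the divisors $a_1\mid e$ and $b\mid d$, and then Lemma \ref{HB}(a) to the sum over $d$. For fixed $u,\nu,j,l,K,a_2$, the mean square of the sum over $a_1$ and $b$ is, by \eqref{eq:U},
\[
\ll Q^\epsilon\sum_{a_1\le E}\sum_{b\le D}\frac{V^2}{a_1}\cdot\frac1a\Bigl(1+\frac KD\Bigr)\Bigl(1+\min\Bigl\{\frac NK,\Bigl(\frac{aT}K\Bigr)^{1/2}\Bigr\}\Bigr),
\]
where $a_1$ is subject to \eqref{eq:K}. That condition and $N\le M$ give
\[
\Bigl(1+\frac KD\Bigr)\Bigl(1+\frac NK\Bigr)\ll Q^\epsilon a\Bigl(N+\frac{NT}M\Bigr),\qquad
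\Bigl(1+\frac KD\Bigr)\Bigl(1+\Bigl(\frac{aT}K\Bigr)^{1/2}\Bigr)\ll Q^\epsilon aT.
\]
The remaining sums of $1/(a_1b)$, and of $1/(jl)$ after taking square roots, are logarithmic. There are $O(Q^\epsilon)$ choices of $K$ and $a_2$. This proves the proposition.
\end{proof}

We also have
\begin{equation}\label{eq:B}
B(M,N)\ll(MNT)^{1/3}.
\end{equation}
Indeed, let $M\ge N$. If $M\le T$, then $B\ll M^{2/3}(NT/M)^{1/3}$. If $M>T$, then $B\ll\min(N,T)$. Summing over $M$ and $N$ by Minkowski's inequality, we obtain the following.

\begin{cor}\label{meansq}
Each function $\cP Z$ is holomorphic for $\Re s,\Re w>\frac12$. Locally uniformly in the real parts, we have $\|\cP Z\|_\lambda^2\ll T^{7+\epsilon}$ there, and $\|\cP Z\|_\lambda^2\ll T^{6+1/3+\epsilon}$ if $\Re s,\Re w>\frac23$.
\end{cor}

\subsection{A saving on average over a vertical line}

Corollary \ref{meansq} leads to an error $O(X^{3/16+\epsilon})$ for the sharp count, which just fails to reveal the second term. This subsection supplies the saving needed for Theorem \ref{main}(a).

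\begin{lemma}\label{burgess}
Let $\kappa>0$ be small and $T^{1-\kappa}\le M,N\le T^{1+\kappa}$. Let $\psi$ be periodic modulo $q\le T^{1/32}$, let $\beta_n$ be supported on odd $n\in[N/2,2N]$, and suppose $|\psi|,|\beta_n|\le1$. For a fixed smooth $\phi_1$ supported in $[\frac12,2]$,
\[
\int_T^{2T}\Bigl|\sum_{m,n}\psi(m)\phi_1(m/M)\beta_n\js mn(mn)^{-it}\Bigr|^2dt\ll T^{4-1/32+O(\kappa)}.
\]
\end{lemma}

\begin{proof}
Split the range of $n$ into intervals of length $L=T^{1/32}$ and apply Cauchy--Schwarz. Majorize the range of $t$ by $W(t/T)$, where $W\ge0$ is a Schwartz function with $\widehat W$ compactly supported. Opening the square bounds the integral by a constant times
\[
\frac{NT}L\sum_{n,\ |h|\le L}\ \sum_k\Bigl|\sum_m\psi(m)\overline{\psi(m+k)}\js mn\js{m+k}{n+h}g(m)\Bigr|.
\]
Here $n$ and $n+h$ are odd and lie in $[N/2,2N]$, and
\[
g(m)=\phi_1\Bigl(\frac mM\Bigr)\overline{\phi_1}\Bigl(\frac{m+k}M\Bigr)\widehat W\Bigl(T\log\frac{mn}{(m+k)(n+h)}\Bigr).
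\]
The function $g$ vanishes unless $k\ll(1+|h|)T^{2\kappa}$. It has bounded variation, because the logarithm is monotone in $m$. It suffices to show that the sum over $n,h,k$ is $\ll T^{2+O(\kappa)}$. For $h=0$ this is trivial.

Let $h\ne0$, and let $n',n''$ be the parts of $n,n+h$ prime to $qh$. They are coprime. For each $h$, only $O(N^{1/2}T^\epsilon)$ values of $n$ make $n'$ a square, and these contribute $\ll L^2T^{3/2+O(\kappa)}$ in total. For the others, split $m$ into progressions $m_0+q|h|y$. On each, the coefficient of $g(m)$ is a constant times the nonprincipal symbol $(\frac{y+y_0}{n'n''})$. Burgess's bound and partial summation show that the sum over $m$ is $\ll qLT^{7/8+O(\kappa)}$. The total is $\ll qL^3T^{15/8+O(\kappa)}\le T^{2+O(\kappa)}$.
\end{proof}

\begin{proposition}\label{vertical}
There is $\eta>0$ such that, with $s=\frac7{10}+it$,
\[
\int_T^{2T}|\zeta(s)|\,\|Z(s,s)\|_{26/25}^2\,dt\ll T^{6/5-\eta}.
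\]
\end{proposition}

\begin{proof}
Put $R=MN$ and $G(t)=T^{-6}\|Z_{M,N}(s,s)\|_{26/25}^2$, and let $I$ be the mean of $|\zeta|G$ over $[T,2T]$. By Cauchy--Schwarz, it suffices to prove $\sum_{M,N}R^\epsilon I\ll T^{1/5-\eta}$. Assume $M\ge N$ and suppress factors $(RT)^\epsilon$. Proposition \ref{dyadic}, the mean value theorem and the second moment of $\zeta$ give, respectively,
\[
\sup G\ll R^{-2/5}B(M,N),\qquad \operatorname{mean}G\ll R^{-2/5}(1+R/T),\qquad I\ll(\sup G\cdot\operatorname{mean}G)^{1/2}.
\]
Let $\kappa>0$ be small. There are four cases.
\begin{itemize}
\item If $R\le T^{2-\kappa}$, then \eqref{eq:B} gives $I\ll T^{1/6}+T^{-1/3}R^{4/15}\ll T^{1/5-4\kappa/15}$.
\item If $R\ge T^{2+\kappa}$, then $I\ll TR^{-2/5}$. These terms sum to $O(T^{1/5-2\kappa/5})$.
\item If $T^{2-\kappa}<R<T^{2+\kappa}$ and $N\le T^{1-2\kappa}$, then $B\le N+N^2T/R\ll T^{1-2\kappa}$. So $I\ll T^{1/5-\kappa}$.
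\item Otherwise $M$ and $N$ are $T^{1+O(\kappa)}$. The triples with $8der>T^{1/32}$ contribute $\ll T^{1/5-1/1600+O(\kappa)}$, by Proposition \ref{dyadic} with $\lambda=51/50$. For the other triples, Lemma \ref{burgess} with $q=8der$ bounds the mean of $G$ by $T^{1/5-1/32+O(\kappa)}$. They therefore contribute $\ll T^{1/5-1/64+O(\kappa)}$.
\end{itemize}
A sufficiently small $\kappa$ gives the result.
\end{proof}

\section{Analytic continuation of the counting function}

For an admissible series, write $\Phi=\zeta(z_0)\zeta(2z_0)^{-1}H$. For $i=1,2,3$, let $\Omega_i$ be the tube where $\Re z_i,\Re z_{i+3}>1$ and all seven real parts exceed $\frac12$. The convex hull of these tubes is
\[
\Omega=\Bigl\{\bz:\ \Re z_j>\tfrac12\text{ for all }j,\quad\sum_{i=1}^3\min(\Re z_i,\Re z_{i+3})>2\Bigr\}.
\]
It contains $\bz(s)$ exactly when $\Re s>\frac47$.

\subsection{Removing the squarefree condition}

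Let $S\supset\{2,\infty\}$ be a finite set of places. For $\mathbf c=(c_v)\in C_S$, put
\[
Y_S(s,w;\mathbf c)=\sum_{um\in\mathbf c}\ \sum_n\js{um}n m^{-s}n^{-w},
\]
where $u$ is a squarefree $S$-unit, and $m,n$ are positive integers prime to $S$. Define
\begin{equation}\label{eq:HS}
H_S=\prod_{p\in S}(1+x_0)^{-1}\sum_{\mathbf c,\mathbf c'\in C_S}Y_S(z_1,z_2;\mathbf c)\,Y_S(z_4,z_5;\mathbf c')\prod_{v\in S}\hat f_v(c_v,c_v').
\end{equation}

\begin{proposition}\label{sieve}
The function $\cP(z_1,z_2)\cP(z_4,z_5)H$ is holomorphic on $\Omega_3$. It is the locally uniform limit there of $\cP(z_1,z_2)\cP(z_4,z_5)H_S$, as $S$ exhausts the places. If $1<\lambda<\lambda_0:=\min(\Re z_3,\Re z_6,2\min_j\Re z_j)$, then, locally uniformly in the real parts, it is
\[
\ll\|\cP Z(z_1,z_2)\|_\lambda\,\|\cP Z(z_4,z_5)\|_\lambda.
\]
\end{proposition}

\begin{proof}
Expanding the odd factors in Lemma \ref{poisson} gives
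\begin{equation}\label{eq:H}
H=\sum_{\tau,\tau'\in\{\pm1,\pm2\}}\ \sum_{n_1,\dots,n_6\text{ odd}}\frac{(\hat f_2\hat f_\infty)(\tau n_1n_3,\tau'n_4n_6)}{1+2^{-z_0}}\js{\tau n_1n_3}{n_2n_6}\js{\tau'n_4n_6}{n_3n_5}\frac{\prod_{p>2}\alpha_p(\mathbf n)}{n_1^{z_1}\cdots n_6^{z_6}}.
\end{equation}
Here $\alpha_p(\mathbf n)$ is the coefficient of $\prod_{i=1}^6x_i^{v_p(n_i)}$ in $A_p=1+(x_1+\dots+x_6)/(1+x_0)$. Let $\alpha_p^0(\mathbf n)$ be the same coefficient in
\[
A_p^0=\Bigl(1+\frac{x_1}{1-x_1}+\frac{x_2}{1-x_2}\Bigr)\Bigl(1+\frac{x_4}{1-x_4}+\frac{x_5}{1-x_5}\Bigr).
\]
Write $\alpha_p=\alpha_p^0+(\alpha_p-\alpha_p^0)$ and multiply out. This factors $n_i=k_im_i$, where $\bk=(k_i)$ collects the primes at which the difference is chosen. We have $m_3=m_6=1$. The other $m_i$ run over all integers prime to $2k_1\cdots k_6$, since the symbols enforce $(m_1,m_2)=(m_4,m_5)=1$.

For fixed $\bk$, the sum over the $m_i$ is a bounded combination of products $Z(z_1,z_2)Z(z_4,z_5)$. In the first factor, $d$ and $e$ are the squarefree parts of $k_2k_6$ and $k_1k_3$. In the second, they are the squarefree parts of $k_3k_5$ and $k_4k_6$. No monomial of $A_p-A_p^0$ is divisible by $x_1x_2$ or $x_4x_5$, and $x_3$ and $x_6$ occur only alone. Hence $(d,e)=1$ in each factor, and $der$ is the radical of $k_1\cdots k_6$.

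The absolute values of the terms of $A_p-A_p^0$ sum to $O(p^{-\lambda_0})$. So the tuples $\bk$ with a given radical $der$ have total weight $\ll(der)^{-\lambda}$. Cauchy--Schwarz gives the stated bound. By Corollary \ref{meansq}, applied with a smaller $\lambda$, the sum over $\bk$ converges locally uniformly on $\Omega_3$.

Finally, restricting $\bk$ to the primes of $S$ amounts to replacing $\alpha_p$ by $\alpha_p^0$ in \eqref{eq:H} for $p\notin S$. The result is $H_S$.
\end{proof}

\subsection{Continuation to the convex hull}

Put $\ell_i=z_i-1$ and $\ell_{i,i+1}=z_i+z_{i+1}-\frac32$ for $1\le i\le6$. We abbreviate $\ell_{1,2}$ to $\ell_{12}$, and so on.

\begin{thm}\label{cont}
For every admissible series, $H\prod_{i=1}^6\ell_i\ell_{i,i+1}$ is holomorphic on $\Omega$. For $s=\sigma+it$ with $|t|\ge1$, we have, locally uniformly in $\sigma$,
\[
H(\bz(s))\ll\begin{cases}|t|^{5-7\sigma+\epsilon}&\text{if }\frac47<\sigma\le\frac23,\\|t|^{1/3+\epsilon}&\text{if }\sigma\ge\frac23.\end{cases}
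\]
\end{thm}

\begin{proof}
By Proposition \ref{sieve} and Corollary \ref{meansq}, the product is holomorphic on $\Omega_3$ and is $O(|\bz|^{13+\epsilon})$ when the real parts lie in a compact set. By Lemma \ref{rotate}, the same holds on $\Omega_1$ and $\Omega_2$, and by Lemma \ref{tube} it holds on $\Omega$. The twelve linear forms have size $\asymp|t|$ at $\bz(s)$, so $H(\bz(s))\ll|t|^{1+\epsilon}$ for $\sigma>\frac47$. For $\sigma>\frac23$ we have $\bz(s)\in\Omega_3$, and the second bound of Corollary \ref{meansq} gives $H(\bz(s))\ll|t|^{1/3+\epsilon}$. The Phragm\'en--Lindel\"of principle finishes the proof.
\end{proof}

\section{Computing the constants}

Let $\Res_I\Phi$ denote the restriction of $\ell_I\Phi$ to $\ell_I=0$, and let $\Res_{I|J}\Phi$ be the restriction of $\ell_I\ell_J\Phi$ to $\ell_I=\ell_J=0$. These loci meet $\Omega$ in convex sets, so a formula proved on an open part of a locus persists by analytic continuation. For $c\in C_p$, let $\mathfrak f(c)$ be the conductor of $\Q_p(\sqrt c)$ and put
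\[
\gamma_p(w,c)=\mathfrak f(c)^{\frac12-w}\,\frac{1-\chi_c(p)p^{-w}}{1-\chi_c(p)p^{w-1}}.
\]
A superscript $S$ on an $L$-function removes the Euler factors in $S$.

\subsection{Residues}

\begin{lemma}\label{resY}
The residues of $Y_S(s,w;\mathbf c)$ along $s=1$, $w=1$ and $s+w=\frac32$ are $\prod_{p\in S}(1-\frac1p)$ times, respectively,
\[
\frac{\zeta^S(2w)}{\zeta^S(2w+1)}\,2^{-|S|},\qquad\frac{\zeta^S(2s)}{\zeta^S(2s+1)}\,1_{\mathbf c=1},\qquad\frac{\zeta^S(2-2w)}{\zeta^S(2)}\prod_{v\in S}\frac{\gamma_v(w,c_v)}2.
\]
\end{lemma}

\begin{proof}
The class $\mathbf c$ determines $u$, and confines $m$ to one of the $2^{|S|}$ square classes of $\prod_{p\in S}\Z_p^\times$. So $Y_S$ is a combination of series $Z$. For large $\Re w$, the sum over $m$ has a pole only if $n$ is a square, with residue $2^{-|S|}\prod_{p\in S\text{ or }p\mid n}(1-\frac1p)$. Summing over $n$ gives the first formula. Extracting the square part of $m$ gives
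\[
Y_S=\zeta^S(2s)\sumf_{m:\ um\in\mathbf c}\frac{L^S(w,\chi_{um})}{L^S(2s+w,\chi_{um})}\,m^{-s}
\]
for $\Re s>2+|\Re w|$, and this yields the second formula. For $\Re w<-1$, the functional equation turns this into
\[
Y_S=\zeta^S(2s)\prod_{v\in S}\gamma_v(w,c_v)\sum_{k,a\text{ prime to }S}\frac{\mu(a)}{k^{1-w}a^{2s+w}}\sumf_{m:\ um\in\mathbf c}\js{um}{ka}m^{\frac12-s-w}.
\]
By the convexity bound, the right side continues to $\Re(s+w)>1$. Only square $ka$ give a pole at $s+w=\frac32$. With $y=p^{w-1}$, the Euler factor of the residue at $p\notin S$ is
\[
\frac{1-1/p}{1-y^2/p}\Bigl(\frac1p+\frac{1-y^2/p^2}{1-y^2}\Bigr)=\frac{1-p^{-2}}{1-y^2}.
\]
This proves the third formula for $\Re w<-1$. Apply Lemma \ref{tube} to $\cP Y_S$ on the union of the last two tubes and the tube $\Re s,\Re w>\frac12$. It shows that the formula persists for $\Re w<1$.
\end{proof}

Define functions on $C_v$ by $\nu_1=\nu_4=\frac12$, $\nu_2=\nu_5=1_{c=1}$, $\nu_{12}=\frac12\gamma_v(z_2,\cdot)$ and $\nu_{45}=\frac12\gamma_v(z_5,\cdot)$. Put $\theta_p=(1-\frac1p)(1-p^{2z_2-2})$ and $\theta_\infty=1$, and set
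\[
W_v^{I|J}=\sum_{c,c'\in C_v}\hat f_v(c,c')\nu_I(c)\nu_J(c'),\qquad R_v(c')=\theta_v\sum_{c\in C_v}\hat f_v(c,c')\nu_{12}(c).
\]

\begin{proposition}\label{res}
For every admissible series, $\Res_{1|2}\Phi=\Res_{12|56}\Phi=0$. Moreover, the following products converge absolutely on their loci in $\Omega$, except that \eqref{eq:r1} is asserted only in $\Omega_3$ when $(I,J)\ne(2,5)$.
\begin{align}
\Res_{I|J}\Phi&=\zeta(z_0)W_\infty^{I|J}\prod_p(1-x_0)\bigl(1-\tfrac1p\bigr)^2W_p^{I|J}\qquad(I\in\{1,2\},\ J\in\{4,5\}),\label{eq:r1}\\
\Res_{12|45}\Phi&=\zeta(z_0)\zeta(2-2z_2)^2\,W_\infty^{12|45}\prod_p(1-x_0)\theta_p^2W_p^{12|45}\qquad(z_2=z_5),\label{eq:r2}\\
\Res_{12|23}\Phi&=\zeta(z_0)\zeta(z_5)\zeta(2-2z_2)R_\infty(1)\prod_p(1-x_0)(1-x_5)\bigl(1-\tfrac1p\bigr)R_p(1).\label{eq:r3}
\end{align}
\end{proposition}

\begin{proof}
Insert Lemma \ref{resY} into \eqref{eq:HS} and let $S$ increase, using Proposition \ref{sieve}. This gives \eqref{eq:r1} and \eqref{eq:r2} in $\Omega_3$. It also gives $\Res_{1|2}\Phi=0$, since the second residue in Lemma \ref{resY} is regular at $s=1$. In \eqref{eq:r1} we have $W_p=1+x_0+2/p+O(|x_3|+|x_6|)$ for odd $p$, with no error term when $(I,J)=(2,5)$.

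Now let $\ell_{12}=0$, so that $\frac12<\Re z_2<1$. Let $p$ be odd and $y=p^{z_2-1}$. Then $x_2y=\sqrt p\,x_1x_2=1/p$. We have $\gamma_p(z_2,c)=\sqrt p\,x_2$ if $p\mid c$, and otherwise
\begin{equation}\label{eq:gamma}
(1-y^2)\gamma_p(z_2,c)=1-\tfrac1p+(\tfrac cp)(y-x_2).
\end{equation}
Lemma \ref{poisson} therefore gives, locally uniformly in $\Omega$,
\begin{equation}\label{eq:R}
R_p(c')=\begin{cases}
1+x_0+(\frac{c'}p)\bigl(x_5+(1-y^2)\sqrt p\,x_2x_3\bigr)+O(p^{-1-\eta})&p\nmid c',\\[2pt]
(1-\frac1p)\bigl((1-\frac1p)x_4+(y-x_2)x_6\bigr)&p\mid c'.
\end{cases}
\end{equation}
When $z_5=z_2$ and $\ell_{45}=0$, a second use of \eqref{eq:gamma} gives
\[
\theta_p^2W_p^{12|45}=1+x_0+O\bigl(p^{-1-\eta}+p^{-1/2}(|x_3|+|x_6|)\bigr).
\]
So \eqref{eq:r2} converges, and holds, throughout its locus in $\Omega$.

Next take only the residue along $\ell_{12}$ in \eqref{eq:HS}, with $\Re z_i>1$ for $i\ne1,2$. There $R_p(c')=1_{p\nmid c'}+O(p^{-1-\eta})$. So the terms of $Y_S(z_4,z_5;\mathbf c')$ with $(m,n)\ne(1,1)$ vanish in the limit, and
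\begin{equation}\label{eq:R12}
\Res_{12}\Phi=\zeta(2-2z_2)\sum_{c'\in C}\prod_vR_v(c').
\end{equation}
By \eqref{eq:R}, in a neighbourhood of the set $\Re(z_2+z_3)\ge\frac32$, the term indexed by $c'$ is
\[
\zeta(z_0)\,L(z_5,\chi_{c'})\,L(z_2+z_3-\tfrac12,\chi_{c'})
\]
times a holomorphic function of size $O(|c'|^{\epsilon-\min(\Re z_4,\ 1+\Re z_6-\Re z_2)})$.

If $\Re z_4,\Re z_5,\Re z_6>2$, then \eqref{eq:R12} continues across $\ell_{23}=0$, where only the term $c'=1$ has a pole. This gives \eqref{eq:r3}, which converges on its whole locus by \eqref{eq:R}. If instead $\Re z_3,\Re z_4>2$ and $z_2$ is near $0.6$, the convexity bound shows that \eqref{eq:R12} converges for $\Re z_5>0.59$ and $\Re z_6>0.89$. So it is regular at $(z_5,z_6)=(0.6,0.9)$, and $\Res_{12|56}\Phi=0$.
\end{proof}

\subsection{Signs}

\begin{lemma}\label{positive}
Let $\Phi$ be full, and let $\bz$ be real with $z_i=z_{i+3}$ for $i=1,2,3$. Then $W_v^{2|5}>0$ for all $v$. If $\frac12<z_2<1$, then also $R_v(1)>0$ and $W_v^{12|45}>0$.
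\end{lemma}

\begin{proof}
At every place, $f_v(a,b)$ is positive when $(a,b)_v=1$ and zero otherwise. Thus $\hat f_v(c,1)=\frac12\sum_bf_v(c,b)>0$. The function $\gamma=\gamma_v(z_2,\cdot)$ is positive for $\frac12<z_2<1$, so the first two assertions follow.

For the third, we claim that $\gamma$ is a positive combination of the indicator functions of a chain of subgroups of $C_v$. At $\infty$ this holds because $\gamma(1)/\gamma(-1)=\tan(\pi z_2/2)>1$. At $p$, put $t=p^{1/2-z_2}<1$. Then $\gamma(1)>1$. On the class of the unramified quadratic field, $\gamma$ equals $t(\sqrt p+t)/(t\sqrt p+1)$, which lies in $(t,1)$. On classes of conductor $p^k>1$ it equals $t^k$. The classes of conductor at most $p^k$ form a subgroup, so the claim follows.

Now
\[
W_v^{12|45}=\frac18\sum_{a,b}f_v(a,b)\sum_c(b,c)_v\gamma(c)\gamma(ac).
\]
For subgroups $\Gamma\subset\Gamma'$, the function $1_\Gamma(c)1_{\Gamma'}(ac)+1_{\Gamma'}(c)1_\Gamma(ac)$ is zero if $a\notin\Gamma'$, and otherwise equals $1_\Gamma(c)+1_\Gamma(ac)$. In the latter case its sum against $(b,c)_v$ is $(1+(a,b)_v)\sum_{c\in\Gamma}(b,c)_v\ge0$. Hence every inner sum above is nonnegative. It is positive for $b=1$.
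\end{proof}

\begin{proposition}\label{poles}
For an admissible series, the poles of $\Phi(\bz(s))$ in $\Re s>\frac47$ lie among $1,\frac34,\frac23,\frac35$. If the series is full, the last three are double poles with negative leading coefficients.
\end{proposition}

\begin{proof}
The forms in Theorem \ref{cont} that vanish at $\bz(s)$ are as follows.
\[
\begin{array}{c|c|c|c}
s=1&s=3/4&s=2/3&s=3/5\\\hline
\ell_1,\ \ell_2,\ \ell_4,\ \ell_5&\ell_{12},\ \ell_{45}&\ell_3,\ \ell_6&\ell_{23},\ \ell_{34},\ \ell_{56},\ \ell_{61}
\end{array}
\]
Each form has positive slope in $s$. Recall that $\zeta<0$ on $(0,1)$. At $s=\frac34$, the claim follows from \eqref{eq:r2} and Lemma \ref{positive}. At $s=\frac23$, Lemma \ref{rotate} turns the pair $3|6$ into $2|5$, and we use \eqref{eq:r1}.

Near $\bz(\frac35)$, write $\Phi=h/(\ell_{23}\ell_{34}\ell_{56}\ell_{61})$. Expand $h$ in coordinates that include these four independent forms. The pairs $23|61$ and $34|56$ are rotations of $12|56$, so their residues vanish. Thus every monomial of $h$ contains a form from each of these two pairs. It follows that the pole is at most double, and that the coefficient of $(s-\frac35)^{-2}$ is
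\[
\tfrac4{25}\bigl(\Res_{23|56}+\Res_{34|61}+\Res_{23|34}+\Res_{56|61}\bigr)\Phi,
\]
evaluated at $\bz(\frac35)$. After rotation, the first two residues are given by \eqref{eq:r2} and have the sign of $\zeta(\frac35)$. The last two are given by \eqref{eq:r3} and have the sign of $\zeta(\frac35)\zeta(\frac9{10})\zeta(\frac15)$. All four are negative.
\end{proof}

\section{Proof of the main results}

\noindent\textbf{Proof of Theorem \ref{zeta}.}
By \eqref{eq:xi}, \eqref{eq:ab} and Proposition \ref{poles}, only the pole of $\xi$ at $s=1$ remains to be examined. The residues for $1|2$ and $4|5$ vanish, so the argument used at $\frac35$ applies to $H$. Hence $\Phi(\bz(s))$ has at most a triple pole, and the coefficient of $(s-1)^{-3}$ is the sum of the four products $W_\infty^{I|J}\prod_p(1-\frac1p)^3W_p^{I|J}$ from \eqref{eq:r1}. At $\bz(1)$,
\[
W_v^{1|5}=W_v^{2|4}=\frac14\sum_{a,b}f_v(a,b),\qquad W_v^{2|5}=\frac12\sum_bf_v(1,b),\qquad W_v^{1|4}=\frac{|C_v|}4\cdot\frac12\sum_af_v(a,1).
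\]
By the proof of Lemma \ref{poisson}, the terms of $\Phi$ with $a=1$ sum to $\sum_{c=\pm1,\pm2}\prod_v\hat f_v(c,c)$. Their triple pole comes from $c=1$ and equals the contribution of $2|5$. Since $\prod_v(|C_v|/4)=1$, the terms with $b=1$ likewise account for $1|4$. These are the Klein group terms of $\Phi_{\rm ab}$. Therefore
\begin{equation}\label{eq:lead}
8\xi(s)\sim\frac12\sum_{a,b}f_\infty(a,b)\cdot\frac{\Mass}{(s-1)^3}=\frac32\cdot\frac{\Mass}{(s-1)^3}.
\end{equation}
Replacing $s$ by $4s$ gives the theorem. \qed

\medskip

To pass to counting functions we use a standard Tauberian argument.

\begin{lemma}\label{tauber}
Let $D(s)=\sum a_nn^{-s/4}$ have $a_n\ge0$ and converge for $\Re s>1$. Let $0<\sigma,\mu<1$. Suppose that $D$ is meromorphic for $\Re s\ge\sigma$, with finitely many poles, all in $(\sigma,1]$. Suppose also that $D\ll|t|^{3/2}$ there for $|t|\ge1$, and that $\int_T^{2T}|D(\sigma+it)|dt\ll T^{1+\mu}$. Let $\cE_\sigma(X)$ be $\sum_{n\le X}a_n$ minus the residues of $D(s)X^{s/4}/s$ at these poles. Then
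\begin{equation}\label{eq:perron}
\int_0^X\cE_\sigma(x)\,dx=\frac1{2\pi i}\int_{(\sigma)}\frac{D(s)X^{1+s/4}}{s(1+s/4)}\,ds,\qquad\text{and}\qquad\cE_\sigma(X)\ll X^{\frac{\sigma+\mu}{4(1+\mu)}+\epsilon}.
\end{equation}
\end{lemma}

\begin{proof}
The identity is Perron's formula after a contour shift. For $U\ge2$, the sum $\sum_{n\le X}a_n$ lies between its averages over $[X-X/U,X]$ and $[X,X+X/U]$. Averaging changes the residues by $O(X^{1/4+\epsilon}/U)$. By the identity, the averages of $\cE_\sigma$ are
\[
\ll X^{\sigma/4}\int_{(\sigma)}|D(s)|\min(|s|^{-1},U|s|^{-2})\,|ds|\ll X^{\sigma/4}U^\mu.
\]
Take $U\asymp X^{(1-\sigma)/(4+4\mu)}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
Define the four terms as the residues of $\xi(s)X^{s/4}/s$ at $s=1,\frac34,\frac23,\frac35$. Their degrees and signs follow from \eqref{eq:ab}, \eqref{eq:lead} and Proposition \ref{poles}. Theorem \ref{cont} and the convexity bound in \eqref{eq:ab} give
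\begin{equation}\label{eq:growth}
\xi(\sigma+it)\ll|\zeta(\sigma+it)|\,|t|^{\max(5-7\sigma,\,1/3)+\epsilon}\qquad(\sigma>\tfrac47,\ |t|\ge1).
\end{equation}
By the second moment of $\zeta$, Lemma \ref{tauber} applies on every line $\frac47<\sigma<1$ that avoids the poles. Taking $\sigma=\frac47+\epsilon$ in \eqref{eq:perron} proves (c).

For (b), take $\sigma=\frac9{14}+\epsilon$, so that $5-7\sigma<\frac12$. By \eqref{eq:growth}, $\xi(s)/s$ is square integrable on this line. Its inverse Mellin transform has the same primitive as $\cE_\sigma$, by \eqref{eq:perron}. Plancherel's theorem gives $\int_0^\infty\cE_\sigma(x)^2x^{-\sigma/2-1}dx<\infty$. Since $\cE_\sigma-\cE=x^{3/20}P_4(\log x)$, this proves (b).

For (a), take $\sigma=\frac7{10}$. Proposition \ref{sieve} applies with $\lambda=\frac{26}{25}<\frac{21}{20}$. Together with Proposition \ref{vertical}, and the fourth moment of $\zeta$ for \eqref{eq:ab}, it shows that Lemma \ref{tauber} holds with some $\mu<\frac15$. The exponent $(\sigma+\mu)/(4+4\mu)$ is then less than $\frac3{16}$. \qed

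\medskip

\noindent\textbf{Proof of Theorem \ref{signature}.}
If $\rho$ gives a pair with $a,b>0$, then complex conjugation maps to a central element $\sgn(\rho)=\pm1$. Let $\Psi^+$ and $\Psi^-$ be the sums of $|\Delta(\rho)|^{-s/4}$ and of $\sgn(\rho)|\Delta(\rho)|^{-s/4}$ over the surjective $\rho$ with $a,b>0$. The totally real fields are counted by $(\Psi^++\Psi^-)/16$.

The series $\Psi^+$ comes from the admissible series with $f_\infty=1_{a,b>0}$. The nonsurjective terms to be removed are as in \eqref{eq:ab}, with some zeta factors replaced by $L(\cdot,\chi_{-1})$. So the only pole of $\Psi^+$ in $\Re s>\frac34$ is at $1$, where the computation of \eqref{eq:lead} gives $\Psi^+\sim\frac12\Mass\cdot(s-1)^{-3}$. By Theorem \ref{cont}, the mean of $|\Psi^+|$ over $T\le t\le2T$ is $O(T^{1/3+\epsilon})$ on each line in this half-plane.

For $\Psi^-$ we use four variables. Weight the prime $2$ by $|\Delta(\rho)|_2^{z_0/4}$. Weight an odd ramified prime by $x_0$, $x_1$, $x_2$ or $x_3$, according as it divides neither of $a,b$, only $a$, only $b$, or both. We claim that
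\begin{equation}\label{eq:minus}
\Psi^-/L(z_0,\chi_{-1})\text{ is holomorphic and }O(|\bz|^{1/2+\epsilon})\text{ for }\Re z_1,\Re z_3>1\text{ and }\Re z_0,\Re z_2>\tfrac12,
\end{equation}
locally uniformly in the real parts.

We follow the computation in \cite[\S\S3--4]{SV}. Fix a squarefree $a>1$, and put $K=\Q(\sqrt a)$ and $\vartheta=\min(\Re z_1,\Re z_3)$. For $b\in\{1,a\}$, the signed sum over central twists is $L(z_0,\chi_{-1})$ times a holomorphic function of size $O(a^{\epsilon-\vartheta})$. So we may include these nonsurjective $\rho$. By Shapiro's lemma, the $\rho$ with this value of $a$ correspond two-to-one to classes $\beta\in K^\times/K^{\times2}$, with $b=\Nm\beta$.

Apply Poisson summation in $\beta$, as in Lemma \ref{poisson}, with $S$ large enough that the $S$-class number of $K$ is odd. The weights at finite places are invariant under unramified twists. So only dual classes $\beta'$ with even valuation everywhere contribute, and by genus theory there are $O(a^\epsilon)$ of these. The transform at infinity is $\frac14(1-\sgn\Nm\beta')$, which forces $\Nm\beta'\in-\Q^{\times2}$. Let $\chi$ be the character of $K(\sqrt{\beta'})/K$. The transform at an odd prime $p$ is
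\[
1+\chi_{-1}(p)x_0+(\chi(\mathfrak p)+\chi(\bar{\mathfrak p}))x_2,\qquad1+\chi_{-1}(p)x_0,\qquad\text{or}\qquad x_1\pm x_3,
\]
according as $p$ is split, inert or ramified in $K$. Thus $\beta'$ contributes $L(z_0,\chi_{-1})L_K(z_2,\chi)$ times a holomorphic function of size $O(a^{\epsilon-\vartheta})$.

The Galois closure of $K(\sqrt{\beta'})$ is a $D_4$-field whose Klein subgroups fix $K$ and $\Q(i)$. Its two-dimensional representation is induced from both. Hence $L_K(z,\chi)=L_{\Q(i)}(z,\psi)$ for a nontrivial quadratic Hecke character $\psi$ whose conductor has norm $O(a)$. Each $\psi$ arises $O(1)$ times. Lemma \ref{HB}(a) also holds for quadratic symbols of odd squarefree elements of $\Z[i]$, ordered by norm \cite[Theorem 1.1]{GL}. As in Lemma \ref{second}, it gives $\sum|L_{\Q(i)}(z,\psi)|^2\ll(A|z|)^{1+\epsilon}$ for $\Re z>\frac12$, summed over conductors of norm at most $A$. Cauchy--Schwarz now proves \eqref{eq:minus}.

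The outer automorphism of $D_4$ exchanges $z_1$ and $z_2$. By Lemma \ref{tube}, $\Psi^-(s)$ is therefore holomorphic and $O(|L(s,\chi_{-1})|\,|s|^{1/2+\epsilon})$ for $\Re s>\frac34$. Lemma \ref{tauber}, with $\sigma=\frac34+\epsilon$ and $\mu=\frac12+\epsilon$, gives the error $O(X^{5/24+\epsilon})$ for totally real fields. The polar term $\frac1{32}\Mass\cdot(s-1)^{-3}$ gives the leading coefficient $\frac1{1024}\Mass$. By \eqref{eq:lead}, $P_1$ has leading coefficient $\frac6{1024}\Mass$, and the complex case follows by subtraction from Theorem \ref{main}. \qed

\end{document}
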